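\documentclass[letterpaper,12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\HOP}{\mathrm{HOP}}
\newcommand{\HH}{\mathcal{H}}

\title{A solution to the generalized honeymoon Oberwolfach problem in all but finitely many cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized honeymoon Oberwolfach problem $\HOP(2^{\langle s\rangle},2m_1,\dots,2m_t)$, we have $n$ couples who dine repeatedly at $s$ tables for two and $t$ round tables of sizes $2m_1,\dots,2m_t$, where all $m_i\ge2$, $m=m_1+\dots+m_t$ and $n=s+m$. Spouses must always be neighbors, and any other two participants must be neighbors exactly once. A solution can exist only if $m\mid 2n(n-1)$, and Akbari showed that this condition is sufficient when $t=1$.

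We prove that it is sufficient for any number of tables of any sizes, provided that $n$ exceeds an absolute constant or $n\ge m^2$. This leaves only finitely many instances of the problem undecided.
\end{abstract}

\noindent\textbf{Keywords:} Oberwolfach problem, honeymoon Oberwolfach problem, 2-regular graph, complete multigraph, hypergraph matching.

\section{Introduction}

Ringel's Oberwolfach problem concerns seating $n$ people at round tables of prescribed sizes for a series of meals, so that every two of them are neighbors exactly once. Equivalently, $K_n$ is to be decomposed into copies of a given 2-factor. For large $n$ it was solved by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}, and more general host graphs were treated by Keevash and Staden \cite{KS} and by Kang, Methuku and Oviedo \cite{KMO}. These results concern spanning subgraphs of simple graphs. Less is known about 2-regular graphs that are neither spanning nor connected; see \cite{BBD} for the bipartite case.

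In the honeymoon Oberwolfach problem (HOP), studied in \cite{LS,JS}, the participants form $n$ couples. Spouses sit side by side every night, and any other two participants are neighbors exactly once. Akbari \cite{A1} generalized the problem by allowing tables of size 2. We write $\HOP(2^{\langle s\rangle},2m_1,\dots,2m_t)$ for the instance with $s$ such tables and with \emph{round tables} of sizes $2m_1,\dots,2m_t\ge4$, and we put $m=m_1+\dots+m_t$, so that $n=s+m$. Each night accounts for $m$ of the $2n(n-1)$ pairs of non-spouses, so a solution requires $m\mid 2n(n-1)$.

Akbari asked whether this condition is sufficient. In \cite{A1} this is confirmed for $t=2$ when $n\equiv1\pmod{2m}$, or $m$ is odd and $n\equiv m\pmod{2m}$, and for $m\le10$ when $n$ is odd and $2m\mid n(n-1)$. In \cite{A2} it is confirmed for $t=1$. Our main result places no restriction on the number of round tables.

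\begin{theo}\label{main}
There is an absolute constant $n_0$ with the following property. Let $s\ge0$, $t\ge1$ and $m_1,\dots,m_t\ge2$ be integers, $m=m_1+\dots+m_t$, and $n=s+m$. If $n\ge n_0$ or $n\ge m^2$, then $\HOP(2^{\langle s\rangle},2m_1,\dots,2m_t)$ has a solution if and only if $m\mid2n(n-1)$.
\end{theo}

Since $n_0$ does not depend on $s$, $t$ or the table sizes, the generalized HOP has at most finitely many exceptions. We do not compute $n_0$, and we do not decide the instances with $t\ge2$ and $n<\min\{n_0,m^2\}$. For one round table we obtain, for every $n$, a stronger form of the theorem of \cite{A2} in which the size of the table may change from night to night (Corollary~\ref{one}).

Sections~\ref{term} and~\ref{tools} contain terminology and known results, and Section~\ref{strat} outlines the proof. Sections~\ref{lift}--\ref{dense} supply its ingredients, which are assembled in Section~\ref{final}.

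\section{Terminology}\label{term}

Graphs have no loops but may have parallel edges; two parallel edges form a \emph{2-cycle}. A \emph{pair} is a set of two vertices, and $\lambda K_n$ has $\lambda$ edges on every pair. We write $d_G(v)$, $\delta(G)$ and $\Delta(G)$ for the degree of $v$ and the minimum and maximum degree of $G$. An \emph{$F$-decomposition} of $G$ is a partition of $E(G)$ into the edge sets of copies of $F$.

A simple graph on $k$ vertices with edge density $d$ is \emph{$(\varepsilon,\kappa)$-typical} if every set $S$ of at most $\kappa$ vertices has $((1\pm\varepsilon)d)^{|S|}k$ common neighbors. Asymptotic notation refers to $n\to\infty$ and is uniform in all graphs, vertices and indices involved. Constants in $O(\cdot)$ are absolute.

\section{Previous tools and results}\label{tools}

The first result is the case $\lambda=4$ of a theorem of Bryant, Horsley, Maenhaut and Smith.

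\begin{theo}[\cite{BHMS}]\label{cycles}
The graph $4K_n$ decomposes into cycles of lengths $l_1,\dots,l_M$ if and only if $2\le l_i\le n$ for all $i$, $\sum l_i=2n(n-1)$, and $\max l_i+M-2\le n(n-1)$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.1]{KS}}]\label{KS}
For every $\alpha>0$ there are $\varepsilon>0$, $\kappa$ and $k_0$ such that every $(\varepsilon,\kappa)$-typical $2r$-regular simple graph on $k\ge k_0$ vertices with $r>\alpha k$ decomposes into any $r$ prescribed simple 2-regular graphs of order $k$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.2]{EGJ}}]\label{EGJ}
Let $\delta\in(0,1)$, $r\ge2$ and $\epsilon=\delta/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\HH$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\epsilon^2})$ edges. Suppose we are given at most $\exp(\Delta^{\epsilon^2})$ functions $\tau:E(\HH)\to\mathbb R_{\ge0}$, each with $\tau(E(\HH))\ge\Delta^{1+\delta}\max_e\tau(e)$. Then some matching $M$ satisfies $\tau(M)=(1\pm\Delta^{-\epsilon})\tau(E(\HH))/\Delta$ for all of them.
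\end{theo}

Here $\tau(M)=\sum_{e\in M}\tau(e)$. We use a standard weighted consequence; similar statements appear in \cite{KS,KMO}.

\begin{lem}\label{nibble}
Fix an integer $C\ge2$. Let $\HH$ be a hypergraph with at most $n^C$ edges, repetitions allowed, each of size at most $C$. Let $\omega:E(\HH)\to[0,C/n]$ give total weight at most $1-1/C$ to the edges through any one vertex, and at most $C/n$ to the edges through any two vertices. Suppose we are given at most $n^C$ functions $\tau:E(\HH)\to[0,C]$, each with $\omega\cdot\tau:=\sum_e\omega(e)\tau(e)\ge n/C$. Then some matching $M$ satisfies $\tau(M)=(1+o(1))\,\omega\cdot\tau$ for all of them.
\end{lem}

\begin{proof}
Enlarge each edge to size $C+1$ with new vertices of its own. Put $\Delta=\sqrt n$ and keep each edge $e$ independently with probability $\Delta\omega(e)$. By Chernoff's bound, with high probability the degrees are at most $\Delta$, the codegrees are at most $\Delta^{1/2}$, and each $\tau$ sums to $(1+o(1))\Delta\,\omega\cdot\tau$ over the kept edges. Apply Theorem~\ref{EGJ} with $\delta=1/2$.
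\end{proof}

We need two more standard facts. By \emph{McDiarmid's inequality}, if a function of independent random variables changes by at most $b_j$ when the $j$th variable is changed, then it differs from its mean by at least $x$ with probability at most $2\exp(-2x^2/\sum b_j^2)$. By the integrality of flows, a matrix with entries in $[0,1]$ and integer row and column sums can be \emph{rounded} to a $0/1$ matrix with the same sums, with zero entries remaining zero.

\section{Proof strategy and overview}\label{strat}

Let $F$ be the disjoint union of cycles of lengths $m_1,\dots,m_t$. In \cite{LS,A1}, the HOP is translated into an $F$-decomposition of an edge-colored $4K_n$ that obeys a condition on consecutive edges. In Section~\ref{lift} we show that this condition can always be met, so that any $F$-decomposition of $4K_n$ will do. The case $n\ge m^2$ then follows from Theorem~\ref{cycles}.

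For large $n$, we first arrange that 2-cycles do not dominate $F$ (Section~\ref{two}) and that $m\ge n/4$. Theorem~\ref{KS} cannot be applied directly, since the copies of $F$ must have many different vertex sets. In Section~\ref{dense} we apply it only to a small part $F'$ of some of the copies, on boundedly many sets $U_c$ that together contain all pairs. We reserve random graphs on these sets, prescribe the vertex set of every copy, and embed everything else by a hypergraph matching followed by local exchanges. The unused edges are then merged into the reserved graphs. The general pattern of an approximate packing followed by an exact decomposition of a reserved graph is that of \cite{GJKKO,KS}.

\section{Lifting a decomposition of $4K_n$ to a seating}\label{lift}

The next proof is a detachment argument in the spirit of Hilton \cite{H}. Special cases of the result are due to Lepine and \v Sajna \cite{LS}.

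\begin{theo}\label{lifting}
Let $F_1,\dots,F_N$ be 2-regular graphs of order at most $n$. The following are equivalent.
\begin{enumerate}[\bf(i)]
\item The graph $4K_n$ decomposes into copies of $F_1,\dots,F_N$.
\item It is possible to seat $n$ couples for $N$ nights, with a round table of size $2l$ on night $i$ for each $l$-cycle of $F_i$ and all other tables of size 2, so that spouses are always neighbors and any other two participants are neighbors exactly once.
\end{enumerate}
\end{theo}

\begin{proof}
Contracting each couple to a vertex shows that (ii) implies (i). Conversely, take a decomposition as in (i), and call the members of couple $v$ by the names $v^0$ and $v^1$. We label the ends of all edges with 0 and 1 so that
\begin{enumerate}[(a)]
\item at each vertex of each cycle, the two ends have different labels; and
\item the four edges between $u$ and $v$ receive four different ordered pairs of labels.
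\end{enumerate}
An edge $uv$ with labels $(j,j')$ then seats $u^j$ next to $v^{j'}$. By (a) each $l$-cycle becomes a table of size $2l$, and (b) gives (ii).

We label the ends at one vertex $u$ at a time, in such a way that any four parallel edges at $u$ get two 0s and two 1s there. Define two perfect matchings on the set of ends at $u$. The first matches ends in the same cycle. The second splits the four edges $uv$, for each $v$, into two sets of two; if $v$ has already been treated, it matches the edges that have equal labels at $v$. The union of two perfect matchings is bipartite, so we can give matched ends different labels. This ensures (a) at $u$, the required balance at $u$, and (b) for $u$ and each earlier $v$.
\end{proof}

Together with Theorem~\ref{cycles}, this settles the problem with one round table of variable size.

\begin{cor}\label{one}
Let $2\le l_1,\dots,l_N\le n$. There is a seating as in Theorem~\ref{lifting}(ii) with a single round table of size $2l_i$ on night $i$ if and only if $\sum l_i=2n(n-1)$ and $\max l_i+N-2\le n(n-1)$.
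\end{cor}

\begin{prop}\label{small}
Let $F$ be a 2-regular graph of order $m$. If $m\mid 2n(n-1)$ and $n\ge m^2$, then $4K_n$ has an $F$-decomposition.
\end{prop}

\begin{proof}
Let $F$ have cycle lengths $m_1,\dots,m_t$, the largest being $l$, and let $N=2n(n-1)/m\ge2$. Since $2t\le m-(l-2)$, we have $Nt\le n(n-1)-(l-2)$. By Theorem~\ref{cycles}, $4K_n$ decomposes into $t$ families of $N$ cycles, those of the $j$th family having length $m_j$. Each vertex lies on $2(n-1)$ of these cycles.

Suppose the first $j-1$ families have been arranged into $N$ copies of $C_{m_1}\cup\dots\cup C_{m_{j-1}}$, each of order $m'$. Form a bipartite graph by joining each copy to the cycles of the $j$th family that are disjoint from it. The minimum degrees on the two sides are at least $N-2(n-1)m'$ and $N-2(n-1)m_j$. Their sum is at least $2N-2(n-1)m\ge N$, so Hall's theorem gives a perfect matching, which extends the arrangement to $j$ families.
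\end{proof}

The first two sentences of this proof, with $t=1$, need only $m\le n$ and so recover the theorem of \cite{A2}.

\section{Removing the 2-cycles}\label{two}

Suppose $F$ consists of a simple graph $F_0$ and $D\ge2$ two-cycles, and let $\widetilde F$ be the disjoint union of $F_0$ and $C_{2D}$. An even cycle is the union of two matchings, so a copy of $\widetilde F$ with all edges doubled decomposes into two copies of $F$; compare \cite[Corollary 4.2]{A1}. Extra work is needed when the required number of copies of $F$ is odd.

\begin{lem}\label{digons}
Let $n$ be large, and let $F$ have order $m=n-s$, where $\sqrt n<m\le n$, $m\mid2n(n-1)$ and $|V(F_0)|<m/10$. There is a spanning subgraph $G$ of $2K_n$, with even degrees and $m\mid|E(G)|$, such that an $\widetilde F$-decomposition of $G$ yields an $F$-decomposition of $4K_n$. Moreover, either $G=2K_n$, or
\[
s\ge\sqrt{n/3},\qquad \delta(G)\ge2n-O(\sqrt n),\qquad \Delta(G)-\delta(G)=O(1).
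\]
\end{lem}

\begin{proof}
If $N=2n(n-1)/m$ is even, take $G=2K_n$. Suppose $N$ is odd. Then $m$ is even and $s\notin\{0,1\}$. As $m\mid2s(s-1)$, we get $m\le2s^2$ and $n\le3s^2$. Also $D>0.45m$.

We first find five copies of $F_0$ that together use every pair twice or not at all. The number of odd cycles of $F_0$ is even; we treat them two at a time, and the even cycles one at a time, each time on new vertices.
\begin{itemize}
\item For an even length $l$, take three internally disjoint paths of length $l/2$ with common ends. Give the three resulting $l$-cycles to copies 1, 2 and 3, and give one new $l$-cycle to both copies 4 and 5.
\item For odd lengths $l\le l'$, take an $l$-cycle $A$ and an $l'$-cycle $B_1$ that intersect in a single edge $xy$. Their symmetric difference is a cycle of even length $l+l'-2\ge4$. Join two opposite vertices of it, other than the pair $xy$, by a new path of length $(l'-l)/2+1$. This creates two $l'$-cycles $B_2,B_3$, and each edge lies in two of $A,B_1,B_2,B_3$. Give these four cycles to copies $1,2,3,4$, respectively. Give a new $l$-cycle to copies 2 and 3, another to copies 4 and 5, and a new $l'$-cycle to copies 1 and 5.
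\end{itemize}
At most $3|V(F_0)|\le n$ vertices are needed. Complete the five copies to copies of $F$ by putting their 2-cycles on unused pairs. This is possible by Dirac's theorem, since $D$ is large and the used pairs form a graph of bounded degree.

Let $B$ be the set of vertices lying in an odd number of the five copies. Then $|B|$ is even and at most $5m$. Partition $B$ into $O(\sqrt m)$ sets of size $2\min\{s,D\}$ and at most one smaller set, necessarily of even size. Split each such set $X$ into halves $X',X''$, and choose a set $W$ of $m-|X|/2\ge m/2$ vertices outside $X$. Add two copies of $F$, with vertex sets $W\cup X'$ and $W\cup X''$, that have the same copy of $F_0$ inside $W$ and have their 2-cycles on different pairs. The pairs used earlier form a graph of maximum degree $O(\sqrt m)$, so they can be avoided, greedily for $F_0$ and by Dirac's theorem for the 2-cycles.

We now have an odd number $N'$ of copies of $F$, and their union is obtained by doubling the edges of a simple graph $H$. The degree $d_H(v)$ is the number of copies containing $v$, which is even and $O(\sqrt m)$. If $D\le s$, then $N'=O(1)$. If $s<D$, then the two copies added for a set $X$ of size $2s$ cover $X$ once and all other vertices twice. In both cases $\Delta(H)-\delta(H)=O(1)$. Take $G=2K_n-H$, which has $m(N-N')/2$ edges.
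\end{proof}

\section{Decomposing an almost complete multigraph}\label{dense}

This section is devoted to the following result.

\begin{prop}\label{key}
Let $n$ be sufficiently large and $\lambda\in\{2,4\}$. Let $F$ be a 2-regular graph of order $m=n-s$, where $n/4\le m\le n$, with at least $m/10$ vertices on cycles of length at least 3. Let $G$ be a spanning subgraph of $\lambda K_n$ with even degrees such that
\[
\delta(G)\ge\lambda n-n^{2/3},\qquad \Delta(G)-\delta(G)\le s/\log n,\qquad m\mid|E(G)|.
\]
Then $G$ has an $F$-decomposition.
\end{prop}

Put $V=V(G)$ and $N=|E(G)|/m$, so that $n/2\le N\le8n$. Fix a sufficiently small $\alpha>0$, and take $\varepsilon$ and $\kappa\ge1$ from Theorem~\ref{KS}. Then fix an integer $\ell$ that is sufficiently large in terms of $\alpha,\varepsilon,\kappa$, and put $\eta=1/\ell$. Constants in $O_\ell(\cdot)$ may depend on $\alpha$ and $\ell$; those in $O(\cdot)$ may not.

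\subsection{Choosing the vertex sets}

We select a subgraph $F'$ of $F$, of order $k$, and put $F''=F-V(F')$.
\begin{itemize}
\item \textbf{Path case:} $F$ has a cycle of length at least $n/100$. Let $F'$ be a path on $k=\lfloor n/200\rfloor$ vertices of this cycle. The rest of the cycle is a path in $F''$, whose two ends we call \emph{roots}.
\item \textbf{Cycle case:} $F$ has no such cycle. At least $n/40$ vertices lie on cycles of length at least 3, so we may let $F'$ be a union of such cycles with $n/100\le k\le n/50$. There are no roots.
\end{itemize}

Choose $Z\subset V$ of size $\lfloor k/2\rfloor$, and split $V\setminus Z$ into 1000 nearly equal parts. For any two parts, choose a $k$-set containing both of them and $Z$. This gives sets $U_1,\dots,U_h$, where $h=\binom{1000}2$, and every pair lies in one of them. In the path case choose disjoint pairs $X_c=\{x_c,x_c'\}\subset V\setminus U_c$ for $1\le c\le h$; in the cycle case put $X_c=\emptyset$. Let $U_0=X_0=\emptyset$ and $W_c=V\setminus(U_c\cup X_c)$. Define
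\[
r=\lfloor\alpha n\rfloor,\qquad p=2r/k,\qquad a=2\lambda r,
\]
and note that $\alpha\le p=O(\alpha)$.

Partition $\{1,\dots,N\}$ into sets $I_0,\dots,I_h$ with $|I_c|=a$ for $c\ge1$, and let $N_0=|I_0|$. Put $Q_i=F$ for $i\in I_0$, and $Q_i=F''$ otherwise. For $i\in I_c$, the $i$th copy of $F$ will omit an $s$-set $S_i\subset W_c$. The roots of $Q_i$, if any, will go to $x_c$ and $x_c'$, and its other vertices onto $Y_i=W_c\setminus S_i$. If $c\ge1$, then $F'$ will go onto $U_c$. Note that $|Y_i|\ge n/5$.

Each vertex $v$ has to be omitted exactly $\mu_v=N-d_G(v)/2$ times. We have $\sum_v\mu_v=Ns$, so the hypothesis on the degrees gives $\mu_v=(1+o(1))Ns/n$. For $i\in I_c$ with $c\ge1$, let $\sigma_{iv}=s/|W_c|$ if $v\in W_c$, and $\sigma_{iv}=0$ otherwise. For $i\in I_0$, let
\[
\sigma_{iv}=\sigma_v=\frac1{N_0}\Big(\mu_v-\sum_{j\notin I_0}\sigma_{jv}\Big)=(1+O(\alpha))\frac sn .
\]
The matrix $(\sigma_{iv})$ has entries in $[0,4/5]$, row sums $s$ and column sums $\mu_v$. Put $y_v=1-\sigma_v$. Then $y_v=(1+O(\alpha))m/n$ and $\sum_vy_v=m$.

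For each pair $uv$ we define two numbers as sums over $c\ge1$, according to the following table. All other contributions are zero.
\[
\begin{array}{l|c|c}
\text{position of } uv & \text{contribution to } q(u,v) & \text{contribution to } g(u,v)\\ \hline
\text{inside } U_c & 2p & 0\\
\text{between } X_c \text{ and } U_c & p & 0\\
\text{inside } W_c & 0 & 2a(|W_c|-s)/|W_c|^2\\
\text{between } X_c \text{ and } W_c & 0 & a/|W_c|
\end{array}
\]
Thus $q$ is the share of the pair set aside for the copies of $F'$ and the edges attaching them, and $g$ is the average number of its edges that the copies of $F''$ will use. Both are $O(\alpha)$. Define the symmetric function $f$ by $f(u,u)=0$ and
\begin{equation}\label{deff}
\lambda-\lambda q(u,v)-g(u,v)=\frac{2N_0y_uy_v}{m}\,(1+f(u,v)).
\end{equation}
Since $N_0m=(1+O(\alpha))\lambda n^2/2$, we have $f=O(\alpha)$, so we may assume that $|f|\le1/6$. As $\lambda pk=a$, the table gives
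\[
\sum_{v\ne u}\big(\lambda q(u,v)+g(u,v)\big)=2\sum_{i\notin I_0}(1-\sigma_{iu})+O(1).
\]
Moreover, $\lambda(n-1)=d_G(u)+O(n^{2/3})$ and $d_G(u)=2\sum_i(1-\sigma_{iu})$. Hence the left side of \eqref{deff}, summed over $v\ne u$, is $2N_0y_u+O(n^{2/3})$, and therefore
\begin{equation}\label{zero}
\sum_vy_vf(u,v)=O(n^{2/3})\qquad\text{for all }u\in V.
\end{equation}

\begin{lem}\label{sets}
There are $s$-sets $S_i\subset W_c$, for $0\le c\le h$ and $i\in I_c$, and a set $J\subset I_0$ of size $o(n)$ such that:
\begin{description}
\item[(S1)] each $v$ lies in exactly $\mu_v$ of the sets $S_i$;
\item[(S2)] for each $c$ and each set $A$ of one or two vertices, the number of $i\in I_c$ with $A\cap S_i=\emptyset$ is $\sum_{i\in I_c}\prod_{v\in A}(1-\sigma_{iv})+o(n)$;
\item[(S3)] $\sum_{v\in Y_i}f(u,v)=o(n)$ for all $u\in V$ and $i\in I_0\setminus J$.
\end{description}
\end{lem}

\begin{proof}
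If $s\le n^{0.9}$, round $(\sigma_{iv})$ and take $J=\emptyset$. Then (S1) holds, while (S2) and (S3) follow from \eqref{zero} and the fact that $s$ and all $\mu_v$ are $o(n)$.

Suppose $s>n^{0.9}$, and fix $J\subset I_0$ of size $\lfloor n^{0.99}\rfloor$. Independently for each $i\in I_c\setminus J$ and each $c$, choose a set containing each $v$ independently with probability $\sigma_{iv}$. Correct its size to $s$ by deleting uniformly random elements or adding uniformly random new elements of $W_c$, and call the result $S_i$. The correction has expected size at most $\sqrt n$ and is drawn from more than $n^{0.9}$ vertices, so it affects a given vertex with probability $O(n^{-0.4})$.

By McDiarmid's inequality, with high probability every correction has size at most $n^{0.6}$, condition (S3) holds, and the counts in (S2), restricted to $i\notin J$, are correct up to $O(n^{0.6})$. In particular, $v$ still has to be omitted $\mu_v'=|J|\sigma_v+O(n^{0.6})$ times. Since $n^{-0.1}/2\le\sigma_v\le4/5$, we have $0\le\mu'_v\le|J|$, and clearly $\sum_v\mu_v'=|J|s$. Rounding the $J\times V$ matrix with entries $\mu_v'/|J|$ gives the remaining sets.
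\end{proof}

\subsection{A fractional packing}

Delete $O(\eta n)$ non-root vertices from each $Q_i$ so that every remaining component has at most $\ell$ vertices, and each root forms a component with its neighbor. These components are the \emph{pieces} of $Q_i$; each is a path or a cycle. A \emph{placement} of a piece $P$ of $Q_i$ is an injection $\phi:V(P)\to V$ that sends a root to its prescribed image and all other vertices into $Y_i$.

If $P$ has $j$ non-root vertices, give $\phi$ the weight $\pi(\phi)=\theta(\phi)|Y_i|^{-j}$. Here $\theta=1$ unless $i\in I_0\setminus J$. In that case, partition the adjacent pairs of $P$ into three possibly empty matchings $M_1,M_2,M_3$, and put
\[
\theta(\phi)=\frac13\sum_{l=1}^3\ \prod_{yy'\in M_l}\big(1+3f(\phi(y),\phi(y'))\big).
\]
Let $L_1(uv)$ be the total weight of the placements of pieces other than 2-cycles that map an edge onto $uv$. Let $L_2(uv)$ be twice the total weight of the placements of 2-cycles on $uv$.

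\begin{lem}\label{frac}
The placements of a piece of $Q_i$ have total weight $1+o(1)$. Those sending a given non-root vertex to a given vertex of $Y_i$ have total weight $(1+o(1))/|Y_i|$. For every pair $uv$,
\[
L_1(uv)+L_2(uv)\le\lambda(1-q(u,v))+o(1).
\]
\end{lem}

\begin{proof}
Non-injective maps are negligible, so we may average $\theta$ over independent uniform images in $Y_i$. Let $i\in I_0\setminus J$. By (S3), a factor $1+3f(\phi(y),\phi(y'))$ has average $1+o(1)$ as long as one of the two images is free, and different factors in one product involve different vertices. This proves the first two statements, which are clear when $\theta=1$.

Now fix $\phi(y)=u$ and $\phi(y')=v$ for adjacent $y,y'$. The product containing $yy'$ has average $1+3f(u,v)+o(1)$, and the other two products have average $1+o(1)$. So these placements have total weight $(1+f(u,v)+o(1))/m^2$. Sum over the at most $m$ edges in the pieces of $Q_i$, their two directions, and the indices $i\in I_0\setminus J$ with $u,v\in Y_i$. By (S2), the contribution to $L_1+L_2$ is at most the right side of \eqref{deff} plus $o(1)$.

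The indices in $J$ contribute $o(1)$. For $c\ge1$ and $u,v\in W_c$, condition (S2) gives $a(|W_c|-s)^2/|W_c|^2+o(n)$ indices $i\in I_c$ with $u,v\in Y_i$, and each contributes at most $(2+o(1))/(|W_c|-s)$. Similarly, $I_c$ contributes $a/|W_c|+o(1)$ to a pair between $X_c$ and $W_c$. These terms add up to at most $g(u,v)+o(1)$, and \eqref{deff} completes the proof.
\end{proof}

\subsection{Embedding almost all pieces}

Put $\beta_j(uv)=(1-4\eta)L_j(uv)/\lambda+\eta$ for $j=1,2$. Since $q\le1/4$, Lemma~\ref{frac} gives $\beta_1+\beta_2\le1-q-\eta/2$. We can therefore color some of the pairs at random in three stages.
\begin{enumerate}
\item Independently give each pair at most one of the \emph{reserved colors} $(c,1),(c,2)$, where $1\le c\le h$. Each of these two colors has probability $p$ on pairs inside $U_c$, and probability 0 elsewhere.
\item In the path case, for each $c\ge1$ and $v\in U_c\setminus\bigcup_jX_j$, call $x_cv$ and $x_c'v$ \emph{coupled}. If both are uncolored, declare both to be \emph{links} with a suitable probability, chosen so that the overall probability is $p+n^{-1/4}$.
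\item Independently color the remaining pairs \emph{single}, \emph{double} or neither, so that the overall probabilities of single and double are $\beta_1$ and $\beta_2$.
\end{enumerate}
The outcomes for different pairs are independent, except that two coupled pairs must be treated as one variable. Finally, uncolor all pairs that have fewer than $\lambda$ edges in $G$. There are at most $n^{2/3}$ of these at each vertex.

In the path case, with high probability between $2r$ and $2r+O(n^{3/4})$ vertices of $U_c$ are linked to both $x_c$ and $x_c'$. Let $T_c$ consist of exactly $2r$ of them, and add a new vertex $\infty_c$. In the cycle case put $T_c=\emptyset$. By Chernoff's bound, the following hold with high probability.
\begin{description}
\item[(R1)] Consider the graph on $U_c$ formed by the pairs of color $(c,j)$, with $\infty_c$ added and joined to $T_c$ in the path case. In it, every set $S$ of at most $\kappa$ vertices has $(p^{|S|}+o(1))k$ common neighbors.
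\item[(R2)] For any reserved colors $(c,j),(c',j')$ and distinct $u\in U_c$, $v\in U_{c'}$, at least $p^2k/5$ vertices $z\in Z$ are such that $uz$ has color $(c,j)$ and $vz$ has color $(c',j')$.
\end{description}

Call a vertex of $Q_i$ \emph{inner} if it lies, with all its neighbors, in a piece without a root. Let $u,b,b'\in V$ with $u\notin\{b,b'\}$, and let $\phi$ be a placement avoiding $u,b,b'$. An inner vertex $y$ of the placed piece is \emph{$(u,b,b')$-useful} if $\phi(y)b$, $\phi(y)b'$ and the pairs $u\phi(y')$, for the neighbors $y'$ of $y$, all have reserved colors.

\begin{lem}\label{partial}
There is a coloring satisfying (R1) and (R2), and an edge-disjoint embedding in $G$ of some of the pieces, by placements using only single and double pairs, such that pieces of the same $Q_i$ are vertex-disjoint and:
\begin{description}
\item[(P1)] all but $O(\eta n)$ edges of each $Q_i$ are embedded;
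\item[(P2)] the number of embedded edges at each $v$ is at least $d^*(v)-O(\eta n)$, where $d^*(v)=2|\{i:v\in Y_i\}|+a|\{c:v\in X_c\}|$;
\item[(P3)] for all $i,u,b,b'$ as above, the embedded pieces of $Q_i$ contain at least $\alpha^4n/8$ vertices that are $(u,b,b')$-useful.
\end{description}
\end{lem}

\begin{proof}
Split the edges on each double pair into $\lambda/2$ \emph{double edges}. Define a hypergraph $\HH$ whose vertices are the symbols $(i,P)$ for the pieces $P$ of $Q_i$, the symbols $(i,v)$ for $v\in Y_i$, the edges on single pairs, and the double edges.

Take a placement $\phi$ of a piece $P$ of $Q_i$. If $P$ is not a 2-cycle, and every edge of $P$ is mapped to a single pair, choose one edge of $G$ on each of these pairs. If $P$ is a 2-cycle mapped to a double pair, choose a double edge there. Each choice gives a hyperedge, consisting of the chosen edges, $(i,P)$, and the symbols $(i,v)$ with $v\in\phi(V(P))\cap Y_i$. Its weight $\omega$ in the two cases is
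\[
(1-5\eta)\pi(\phi)\prod_{e\in E(P)}\frac1{\lambda\beta_1(\phi(e))}
\qquad\text{and}\qquad
(1-5\eta)\pi(\phi)\frac2{\lambda\beta_2(\phi(V(P)))} .
\]
A matching in $\HH$ is an embedding of the required kind.

We have $\beta_j\ge\eta$. Hence the hyperedges of one piece with $j$ prescribed images of non-root vertices have total weight $O_\ell(n^{-j})$. Each $Q_i$ has at most $n$ pieces, of which at most two contain a root, and there are $O(n)$ indices $i$. It follows that every hyperedge has weight $O_\ell(1/n)$, and so do the hyperedges through any two vertices of $\HH$ together. For example, two edges of $G$ on different pairs prescribe at least three images, while two vertices of $\HH$ on the same pair lie in no common hyperedge.

We use as functions $\tau$ the three counts in (P1)--(P3), evaluated on a single hyperedge. Consider the following random quantities: the weighted degrees of $\HH$, and the numbers $\omega\cdot\tau/n$. For an edge or double edge on a pair $uv$, we compute the weighted degree as if $uv$ had the appropriate color.

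Placements that use two coupled pairs, or a pair with fewer than $\lambda$ edges, contribute $o(1)$ to each quantity, by the bounds in the preceding paragraphs. For any other placement $\phi$, the hyperedges arising from it have expected total weight $(1-5\eta)\pi(\phi)$. By Lemma~\ref{frac}, the expected weighted degree of $(i,P)$ or $(i,v)$ is at most $1-5\eta+o(1)$. That of an edge or double edge is at most
\[
\frac{(1-5\eta)L_j}{\lambda\beta_j}+o(1)\le1-\eta+o(1).
\]
The pieces of $Q_i$ contain all but $O(\eta n)$ of its edges. So Lemma~\ref{frac} also shows that $\omega\cdot\tau$ has expectation at least $|E(Q_i)|-O(\eta n)$ for (P1), and at least $d^*(v)-O(\eta n)$ for (P2). Both bounds exceed $n/6$.

For (P3), note that $Q_i$ has at least $n/6$ inner vertices. Suppose $\phi$ avoids $u,b,b'$ and all sets $X_c$. Every pair receives a reserved color with probability at least $\alpha$. So, apart from an $o(1)$ share of cases involving pairs with fewer than $\lambda$ edges, an inner vertex is useful with probability at least $\alpha^4$, independently of the colors of the pairs used by $\phi$. The expectation of $\omega\cdot\tau$ is therefore at least $\alpha^4n/7$.

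Each quantity is specified by at most three vertices of $G$. Changing the outcome for one pair, or for two coupled pairs, changes it by $O_\ell(1/n)$ if the pair meets one of these vertices or a set $X_c$, and by $O_\ell(1/n^2)$ otherwise. The squares of these bounds sum to $O_\ell(1/n)$. By McDiarmid's inequality, with high probability all the polynomially many quantities are within $n^{-1/5}$ of their expectations. Fix such a coloring that also satisfies (R1) and (R2), and apply Lemma~\ref{nibble}.
\end{proof}

\subsection{Completing the graphs $Q_i$}

\begin{lem}\label{repair}
The graphs $Q_i$ can be embedded edge-disjointly in $G$, with their roots at the prescribed images and their other vertices on $Y_i$, using only single pairs, double pairs, and a set of pairs of reserved colors that has maximum degree $O(\sqrt\eta\,n)$.
\end{lem}

\begin{proof}
Start from Lemma~\ref{partial}. Call a non-root vertex of $Q_i$ \emph{bad} if it is not in an embedded piece. Map the roots to their prescribed images, and map the bad vertices bijectively to the unused vertices of $Y_i$. The edges not yet embedded are exactly those at bad vertices. By (P1), each $Q_i$ has $O(\eta n)$ bad vertices. By (P2), each $v\in V$ is the image of a bad vertex, or of a neighbor of one, for $O(\eta n)$ indices $i$.

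We treat each bad vertex once. Let $y\in V(Q_i)$ be the next one, let $u$ be its current image, and let $b,b'$ be the current images of its neighbors, with $b=b'$ if $y$ is on a 2-cycle. We choose a \emph{partner} $y^*$ among the $(u,b,b')$-useful vertices given by (P3), and exchange the images of $y$ and $y^*$. All edges at $y$ and $y^*$ are then embedded on the at most four reserved pairs from the definition of usefulness, and any edges of $G$ used for them before are released. Each of these pairs has $\lambda\ge2$ edges, so 2-cycles cause no difficulty. We say that the exchange \emph{enlists} the images of $y^*$ and of its neighbors. We require that
\begin{enumerate}[(i)]
\item $y^*$ is at distance at least 3 in $Q_i$ from all bad vertices and earlier partners;
\item none of the reserved pairs needed was used in an earlier exchange; and
\item none of the vertices to be enlisted has already been enlisted $\sqrt\eta\,n$ times or more.
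\end{enumerate}
By (i), $y^*$ and its neighbors still have their original images, so the exchange is valid.

It remains to show that a partner exists. By (i), a vertex $v\in V$ takes part in at most three exchanges in any one $Q_i$, and each uses at most two pairs at $v$. It takes part in none unless it is enlisted in $Q_i$, or was originally the image of a bad vertex or of a neighbor of one. So, by (iii), only $O(\sqrt\eta\,n)$ reserved pairs at $v$ are ever used. There are $O(\eta n^2)$ exchanges in total, so only $O(\sqrt\eta\,n)$ vertices reach the limit in (iii). Thus (i)--(iii) exclude $O(\sqrt\eta\,n)$ candidates, which is less than $\alpha^4n/8$.
\end{proof}

\subsection{Decomposing the remaining edges}

Let $R$ be obtained from $G$ by deleting the embedded graphs $Q_i$ and, in the path case, all edges between $X_c$ and $T_c$ for every $c$. By (S1), $d_G(v)=d^*(v)+a|\{c:v\in X_c\}|+2a|\{c:v\in U_c\}|$. Each vertex of $X_c$ has $\lambda|T_c|=a$ edges to $T_c$, and each vertex of $T_c$ has $2\lambda$ edges to $X_c$. Hence
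\begin{equation}\label{deg}
d_R(v)+2\lambda|\{c:v\in T_c\}|=2\lambda\cdot2r\cdot|\{c:v\in U_c\}|.
\end{equation}

\begin{lem}\label{regular}
The edges of $R$ can be partitioned into simple graphs, $2\lambda$ on each set $U_c$ with $c\ge1$, which are $2r$-regular and $(\varepsilon,\kappa)$-typical once, in the path case, $\infty_c$ is added to each and joined to $T_c$.
\end{lem}

\begin{proof}
Call a pair of reserved color \emph{fresh} if it was not used in Lemma~\ref{repair}. For each color $(c,j)$, form $\lambda$ graphs \emph{of that color}, each taking one edge from every fresh pair of the color. In the path case include $\infty_c$ and its edges to $T_c$; these edges will never be moved. By (R1), all degrees in these $2\lambda h$ graphs are $2r+O(\sqrt\eta\,n)$. By \eqref{deg}, the other edges of $R$ form a graph of maximum degree $O(\sqrt\eta\,n)$. For each pair carrying such edges, choose a set $U_c$ containing it, and put the edges into different graphs on $U_c$.

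The \emph{excess} of a graph $A$ at one of its vertices $v$ is $d_A(v)-2r$. All excesses are $O(\sqrt\eta\,n)$, those at $\infty_c$ are zero, and by \eqref{deg} the excesses at each vertex sum to zero. An edge on a fresh pair can be moved to any graph of another color that contains both its ends, without creating parallel edges. After such a move the pair is no longer fresh.

\emph{Step 1: vertices outside $Z$.} Suppose $A$ has positive and $B$ has negative excess at $v\notin Z$. If their colors differ, move an edge on a fresh pair $vz$ with $z\in Z$ from $A$ to $B$. If their colors agree, make two such moves, by way of a graph of the other color on the same set $U_c$. Always choose a vertex $z$ that has been chosen fewer than $\eta^{1/3}n$ times. There are $O(\sqrt\eta\,n^2)$ moves in all, so this rule excludes $O(\eta^{1/6}n)$ vertices, and (R2) provides a choice. At the end all excesses vanish outside $Z$ and are $O(\eta^{1/3}n)$ in $Z$.

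\emph{Step 2: vertices in $Z$.} Order the graphs so that consecutive ones have different colors. We make each graph $A$ regular in turn, using the next graph $B$. The excesses of $A$ have an even sum, so their units can be removed two at a time. Take two units, at $v$ and $v'$, where $v=v'$ is allowed if they have the same sign. Choose a $v$--$v'$ trail of fresh pairs in $Z$ whose colors alternate between those of $A$ and $B$. It has length 2 if the signs differ and length 3 otherwise, and it starts with the color of $A$ exactly when the excess at $v$ is positive. On each pair of the trail, move the edge belonging to $A$ or $B$ to the other graph. This transfers the two units to $B$ and changes no other degree.

The number of graphs is an absolute constant, so all excesses remain $O(\eta^{1/3}n)$, and $O(\eta^{1/3}n^2)$ trails are needed. Use as interior vertices only those used in this role fewer than $\eta^{1/4}n$ times. This excludes $O(\eta^{1/12}n)$ vertices, and only $O(\eta^{1/4}n)$ reserved pairs at any vertex cease to be fresh. Thus the trails exist by (R2). The last graph is regular automatically, since the excesses at each vertex sum to zero.

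Each final graph has density $p+o(1)$, and differs from a graph in (R1) by $O(\eta^{1/4}n)$ edges at each vertex. It is therefore $(\varepsilon,\kappa)$-typical, by the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Since $r>\alpha(k+1)$, Theorem~\ref{KS} applies to the graphs of Lemma~\ref{regular}. In the cycle case, decompose each into $r$ copies of $F'$. This gives $a$ copies of $F'$ on each $U_c$, and we add one to each $Q_i$ with $i\in I_c$.

In the path case, decompose each graph into $r$ Hamilton cycles and delete $\infty_c$. For each $c\ge1$ we obtain $a$ paths with vertex set $U_c$ and ends in $T_c$, and each vertex of $T_c$ is an end of exactly $2\lambda$ of them. Joining the two ends of every path gives a $2\lambda$-regular graph on $T_c$. An Eulerian orientation of this graph directs the paths so that each vertex of $T_c$ starts $\lambda$ of them and finishes $\lambda$ of them. Join the first vertex of each path to $x_c$ and the last to $x_c'$. This can be done using every edge between $X_c$ and $T_c$ exactly once. Adding one extended path to each $Q_i$ with $i\in I_c$ restores the cycle from which $F'$ was cut.

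In both cases we obtain $N$ copies of $F$ that decompose $G$.
\end{proof}

\section{Proof of the main result}\label{final}

\noindent\textbf{Theorem~\ref{main}.} \emph{There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ or $n\ge m^2$, the problem $\HOP(2^{\langle s\rangle},2m_1,\dots,2m_t)$ has a solution if and only if $m\mid2n(n-1)$.}

\begin{proof}
Necessity was noted in the introduction. Assume $m\mid2n(n-1)$, and let $F$ be the disjoint union of cycles of lengths $m_1,\dots,m_t$. By Theorem~\ref{lifting}, it suffices to find an $F$-decomposition of $4K_n$. If $n\ge m^2$, this is Proposition~\ref{small}. So let $n$ be large and $m>\sqrt n$.

If at least $m/10$ vertices of $F$ lie on cycles of length at least 3, put $\lambda=4$, $G=4K_n$ and $F_1=F$. Otherwise put $\lambda=2$ and $F_1=\widetilde F$, and take $G$ from Lemma~\ref{digons}. In both cases it suffices to find an $F_1$-decomposition of $G$.
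\begin{description}
\item[Case 1: $m\ge n/4$.] Proposition~\ref{key} applies to $G$ and $F_1$.
\item[Case 2: $m<n/4$.] Let $j=\lfloor n/(2m)\rfloor$, and let $F_2$ be the disjoint union of $j$ copies of $F_1$. Its order lies between $n/4$ and $n/2$. Let $j'$ be the remainder of $|E(G)|/m$ modulo $j$. At each vertex, all but $O(\sqrt n)$ pairs have $\lambda$ edges in $G$. Since $j'm\le n/2$, we can greedily find $j'$ vertex-disjoint copies of $F_1$ in $G$. Delete their edges. The remaining graph has even degrees that differ by $O(1)$, minimum degree $\lambda n-O(\sqrt n)$, and a number of edges divisible by $jm$. By Proposition~\ref{key} it has an $F_2$-decomposition, and hence $G$ has an $F_1$-decomposition.\qedhere
\end{description}
\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} M. Akbari, On the generalized honeymoon Oberwolfach problem, arXiv:2603.05736 (2026).
\bibitem{A2} M. Akbari, A complete solution to the generalized honeymoon Oberwolfach problem with one round table, arXiv:2607.01130 (2026).
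\bibitem{BBD} D. Bryant, A. Burgess and P. Danziger, Decompositions of complete graphs into bipartite 2-regular subgraphs, \emph{Electron. J. Combin.} 23(2) (2016), P2.1.
\bibitem{BHMS} D. Bryant, D. Horsley, B. Maenhaut and B. R. Smith, Decompositions of complete multigraphs into cycles of varying lengths, \emph{J. Combin. Theory Ser. B} 129 (2018), 79--106.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.
\bibitem{H} A. J. W. Hilton, Hamiltonian decompositions of complete graphs, \emph{J. Combin. Theory Ser. B} 36 (1984), 125--134.
\bibitem{JS} M. R. Jerade and M. \v Sajna, The honeymoon Oberwolfach problem: small cases, preprint (2024).
\bibitem{KMO} D. Y. Kang, A. Methuku and P. Oviedo, Sharp Dirac thresholds for the generalized Oberwolfach problem, arXiv:2612.21546 (2026).
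\bibitem{KS} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.
\bibitem{LS} D. Lepine and M. \v Sajna, On the honeymoon Oberwolfach problem, \emph{J. Combin. Des.} 27 (2019), 420--447.
\end{thebibliography}

\end{document}
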